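\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\renewcommand{\proofname}{\normalfont\scshape Proof}

\def\F{\mathcal{F}}
\def\V{\mathcal{V}}
\def\Ra{\mathcal{R}}
\def\Li{\mathcal{L}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\al{\alpha}
\def\la{\lambda}
\def\om{\omega}
\def\ep{\varepsilon}
\def\ph{\varphi}
\def\p{\partial}
\def\id{\mathrm{id}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}

\title{Veronese webs are realized by all cyclic Nijenhuis operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

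\begin{document}
\maketitle

\section{Introduction}

A Veronese web is a family of codimension one foliations $\F_\la$, $\la\in\R P^1$, whose conormal lines at each point sweep out a rational normal curve. Gelfand and Zakharevich \cite{GZ} introduced these webs as invariants of bi-Hamiltonian structures. A web is encoded by a partial Nijenhuis operator $\bar J$, defined on $T\F_\infty$ only. Each extension of $\bar J$ to a genuine Nijenhuis operator turns the web into a solution of a nonlinear PDE. For a constant diagonal extension this is the dispersionless Hirota equation \cite{Z}. The \emph{realization problem} asks which Nijenhuis operators occur as extensions of a given web. They must be cyclic, or $\mathrm{gl}$-regular in the terminology of \cite{BKM3}.

That some extension exists is due to Turiel, see \cite{T}. Kruglikov and Panasyuk \cite[Theorem 9.5]{KP} showed that in dimension three each of the four types A, B, C, D of cyclic Nijenhuis operators with locally constant Jordan type occurs. For type D, which has complex eigenvalues, they assumed the web to be real-analytic. Kry\'nski \cite{K} gave a twistor derivation of this result, again analytic in type D. He also treated the Jordan block with constant eigenvalue in dimension four, by a method that carries over to higher dimensions. Panasyuk \cite{P} conjectured that in every dimension a Veronese web extends to every normal form of a cyclic Nijenhuis operator. The normal forms in question are those at generic points \cite{T2}.

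We prove this conjecture in a stronger form (Theorem \ref{main}): \emph{in any dimension, every $C^\infty$ Veronese web is realized at every point by every germ of a $C^\infty$ cyclic Nijenhuis operator of that dimension.} The germ itself is prescribed, not just its type. Its eigenvalues may collide or leave the real axis in an arbitrary way, and nothing is assumed to be analytic. For the flat web the statement amounts to the existence of first companion coordinates. Bolsinov, Konyaev and Matveev obtained these in the analytic category \cite{BKM3}, and in the smooth category at points of locally constant Jordan type \cite{BKM4}.

We also consider Kronecker webs, the analogues of Veronese webs in higher codimension, for which the realization problem is posed in \cite{P}. In the analytic category we solve it for arbitrary Nijenhuis germs: the only obstruction is a system of inequalities from linear algebra at one point (Theorem \ref{kron}). Example \ref{counter} shows that this criterion is false for smooth webs of codimension two. So the common generalization of our two theorems fails. We do not determine which germs realize a given smooth web of higher codimension.

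The smooth problem is an overdetermined quasilinear system whose type can change between elliptic and hyperbolic along a very irregular set. We solve it by a Nash--Moser iteration. The linearized system is a scalar equation modulo the characteristic polynomial (Section \ref{lin}). On a surface it reduces to representing a function as a superposition of plane waves whose profile is divisible by this polynomial (Section \ref{waves}). The solution is then transported from the surface to the whole manifold (Section \ref{solve}). Unless stated otherwise, all objects are $C^\infty$.

\section{Veronese webs and their Nijenhuis extensions}

\begin{defi}[\cite{KP}]
Let $\F$ be a foliation of $M$ and $\bar J:T\F\to TM$ a bundle map. The pair $(\F,\bar J)$ is a \emph{partial Nijenhuis operator} (PNO) if for all $X,Y\in\Gamma(T\F)$ the field $[X,Y]_{\bar J}=[\bar JX,Y]+[X,\bar JY]-\bar J[X,Y]$ is tangent to $\F$ and $[\bar JX,\bar JY]=\bar J[X,Y]_{\bar J}$. When $T\F=TM$ we speak of a \emph{Nijenhuis operator}.

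A PNO on a manifold of dimension $m=n+1$ is of \emph{generic type} if locally there is a frame $X_0,\dots,X_n$ with $T\F=\langle X_0,\dots,X_{n-1}\rangle$ and $\bar JX_{k-1}=X_k$ for $k=1,\dots,n$.
\end{defi}

By \cite[Theorem 2.8]{KP}, PNOs of generic type are equivalent to Veronese webs. Here $\F_\infty=\F$, and $T\F_\la$ is spanned by the fields
$$
Z_k=X_k-\la X_{k-1},\qquad k=1,\dots,n.
$$
It is the kernel of $\al^\la=\sum_i\la^i\al_i$, where $(\al_i)$ is the dual coframe. We assume $n\ge1$, the case $n=0$ being trivial.

\begin{defi}
Let $L$ be a germ of a Nijenhuis operator at $0\in\R^m$, $m=\dim M$. It \emph{realizes} a PNO $(\F,\bar J)$ at $x\in M$ if there is a germ of a diffeomorphism $u:(M,x)\to(\R^m,0)$ such that $J=u^*L$ satisfies $J|_{T\F}=\bar J$. The germ $L$ is \emph{cyclic} if $L(0)$ has a cyclic vector.
\end{defi}

The next lemma is standard, cf.\ \cite{BKM1}.

\begin{lemm}\label{nij}
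Let $J$ be a Nijenhuis operator, $X$ a vector field and $p=\det(\la-J)$. Then the operator $D_Xv:=[JX,v]-J[X,v]=-(\Li_vJ)X$ commutes with $J$, and
\begin{equation}\label{char}
\bigl((J-\la)X\bigr)(p)=p\cdot X(\tr J).
\end{equation}
\end{lemm}

\begin{proof}
The Nijenhuis tensor of $J$ equals $D_X(Jv)-JD_Xv$. For $Q=J-\la$ its vanishing reads $\Li_{QX}Q=Q\,\Li_XQ$. Multiplying by $Q^{-1}$ and taking the trace gives \eqref{char} for large $\la$, hence for all $\la$.
\end{proof}

We shall let $\la$ take complex values. By the definition of a PNO, $[Z_j,Z_k]=\sum_lc_{jk}^lZ_l$ with $c_{jk}^l$ affine in $\la$. Hence the complex distribution
$$
\V=\langle Z_1,\dots,Z_n,\p_{\bar\la}\rangle\quad\text{on }M\times\C
$$
is involutive. The Lie bracket defines a flat (Bott) connection $\nabla$ along $\V$ on the line bundle $(TM\otimes\C)/\langle Z_1,\dots,Z_n\rangle$. We trivialize this bundle by $X_0$. Then $\nabla_{\p_{\bar\la}}=\p_{\bar\la}$ and
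$$
\nabla_k:=\nabla_{Z_k}=Z_k+b_k,\qquad b_k=\al^\la([Z_k,X_0]).
$$
A collection $\eta=(\eta_1,\dots,\eta_n)$ of functions holomorphic in $\la$ will be viewed as the 1-form on $\V$ with $\eta(Z_k)=\eta_k$ and $\eta(\p_{\bar\la})=0$. The only nonzero components of its differential are
$$
(d^\nabla\eta)_{jk}=\nabla_j\eta_k-\nabla_k\eta_j-\sum_lc_{jk}^l\eta_l.
$$
In particular, $b=d^\nabla1$ is a polynomial of degree at most $m$ in $\la$ with $d^\nabla b=0$.

\begin{lemm}\label{surf}
The distribution $\langle X_0,X_1\rangle$ is integrable. Moreover $\nabla_1=A-\la B$, where $A-X_1$ and $B-X_0$ are functions on $M$.
\end{lemm}

\begin{proof}
For distinct nonzero $\la_1,\dots,\la_{n-1}\in\R$ put $q(z)=\prod_i(1-z/\la_i)$. The integrable distribution $\bigcap_iT\F_{\la_i}$ is spanned by $q(\bar J)X_0$ and $q(\bar J)X_1$. Letting all $\la_i\to\infty$, we get $[X_0,X_1]=g_0X_0+g_1X_1$ for some functions $g_0,g_1$. Then $b_1=-g_0-\la g_1$.
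\end{proof}

\section{The realization equation and its linearization}\label{lin}

Fix a PNO of generic type, a point of $M$ and a cyclic germ $L$. Multiplying $\bar J$ and $L$ by the same constant, we may assume that the spectrum of $L(0)$ lies in $\{|\la|<1/20\}$. Choose coordinates $x_0,\dots,x_n$ centred at the point such that $X_k(0)=\p_k$ and the leaf of $\langle X_0,X_1\rangle$ through $0$ is $\{x'=0\}$, where $x'=(x_2,\dots,x_n)$. Since $L(0)$ is cyclic, a linear change in the target gives $L(0)\p_{k-1}=\p_k$.

Now apply a homothety in the source and in the target, so that the components of $X_k$ and $L$ become $X_k(\ep x)$ and $L(\ep x)$. Then $X_k=\p_k+O(\ep)$ and $L=L(0)+O(\ep)$, with all derivatives, on any fixed ball. Put
$$
\Omega=\Bigl\{\sum_k|x_k|\le1\Bigr\},\qquad S=\Omega\cap\{x'=0\},\qquad \Delta=\{|\la|\le1/10\}\subset\C .
$$
For a map $u:\Omega\to\R^m$ close to the identity let
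$$
J=(du)^{-1}L(u)\,du,\qquad e_k=e_k(u)=X_k-JX_{k-1},\quad k=1,\dots,n.
$$
The operator $J$ is Nijenhuis, and we have to solve $e(u)=0$, $u(0)=0$. Note that $e(\id)=O(\ep)$. The variation $du\cdot v$ of $u$ changes $J$ by $\Li_vJ$. Thus, with $D_k=D_{X_{k-1}}$,
\begin{equation}\label{var}
e_k'(u)(du\cdot v)=D_kv.
\end{equation}

We write $\|\cdot\|_r$ for $C^r$ norms. The sign $\lesssim$ denotes an inequality up to a constant that may depend on the orders of the norms, but not on $\ep$, on $u$, or on the functions being estimated. The letter $\ell$ denotes an integer depending only on $m$, which will be enlarged finitely many times. We always assume $\|u-\id\|_\ell\le\delta$, with $\delta$ and $\ep$ small. Then the spectrum of $J$ lies in $\{|\la|<1/20\}$, and the frame $X_0,JX_0,\dots,J^nX_0$ is close to the coordinate frame. We use without comment the interpolation inequalities and the usual tame estimates for products and compositions \cite{Ha}, as well as Stein's extension operator \cite{St}.

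For a vector field $V$ depending holomorphically on $\la\in\Delta$ put
$$
\ev V=\frac1{2\pi i}\oint_{\p\Delta}(\la-J)^{-1}V(\la)\,d\la.
$$
Thus $\ev(\ph X)=\ph(J)X$ for a function $\ph(x,\la)$ holomorphic in $\la$ and a field $X$ independent of $\la$. Also $\ev((J-\la)V)=0$.

\begin{lemm}\label{ident}
Let $p=\det(\la-J)$ and $\tau_k=X_{k-1}(\tr J)$, and fix $r$. If $\ell$ is large enough, then:
\begin{enumerate}
\item $Z_kp=\tau_kp+e_k(p)$;
\item $\|D_k(\ph(J)X_0)-(\nabla_k\ph)(J)X_0\|_r\lesssim\|e\|_{r+1}\|\ph\|_{r+1}$ for $\ph$ holomorphic in $\la\in\Delta$;
\item if $\eta_k$ are the polynomials in $\la$ of degree $<m$ with $\eta_k(J)X_0=e_k$, then the remainder $\varrho$ of $d^\nabla\eta$ on division by $p$ satisfies $\|\varrho\|_r\lesssim\|e\|_{r+1}^2$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $U_k=(J-\la)X_{k-1}=Z_k-e_k$. The first claim is \eqref{char}.

Since $D_k$ commutes with $(\la-J)^{-1}$, we have $D_k\ev V=\ev D_kV=\ev[U_k,V]$. Further,
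$$
[U_k,\ph X_0]=(\nabla_k\ph)X_0+\ph\sum_la_{kl}Z_l-[e_k,\ph X_0]
$$
for some polynomials $a_{kl}$ in $\la$ determined by the frame. As $\ev(gZ_l)=g(J)e_l$, the second claim follows.

The bracket $[U_j,U_k]$ has the form $(J-\la)V$ with $V$ polynomial in $\la$, because $J-\la$ is Nijenhuis. So applying $\ev$ to $[U_j+e_j,U_k+e_k]=\sum_lc^l_{jk}Z_l$ gives
$$
D_je_k-D_ke_j-\sum_lc_{jk}^l(J)e_l=-[e_j,e_k].
$$
By the second claim the left side equals $(d^\nabla\eta)_{jk}(J)X_0=\varrho_{jk}(J)X_0$ up to an error quadratic in $e$. The coefficients of $\varrho_{jk}$ are the components of this field in the frame $J^iX_0$.
\end{proof}

So, up to quadratic errors, the linearized equation is the congruence $\nabla_k\ph\equiv\eta_k\pmod p$.

\section{Plane waves and a division lemma}\label{waves}

In this section we work in the plane $\{x'=0\}$ with coordinates $s=(x_0,x_1)$. Functions are complex-valued, and $|\cdot|_r$ is the norm of the Sobolev space $H^r(S)$.

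A \emph{wave of direction} $\theta\in\R/2\pi\mathbb Z$ is a solution of $(\cos\theta\,A-\sin\theta\,B)\Psi=0$. Its \emph{slope} is $\mu=\tan\theta$. Let $a_\theta$ be the wave equal to $1$ on the line $\R(\cos\theta,\sin\theta)$. Let $y_\theta$ be the first integral of $\cos\theta\,X_1-\sin\theta\,X_0$ equal to $x_0\cos\theta+x_1\sin\theta$ on that line. On the disc $|s|\le3$ we have, with all derivatives in $(s,\theta)$,
$$
a_\theta=1+O(\ep),\qquad y_\theta=x_0\cos\theta+x_1\sin\theta+O(\ep).
$$
Any function $a_\theta\cdot g(y_\theta)$ is a wave. The following is the usual parametrix for a generalized Radon transform, cf.\ \cite{Be}.

\begin{lemm}\label{radon}
To $f\in C^\infty(S)$ one can assign linearly a smooth family of waves $\Psi_\theta$ on $\{|s|\le3\}$ so that
$$
\|\Psi\|_r\lesssim|f|_{r+5},\qquad \Bigl|f-\int_0^{2\pi}\Psi_\theta\,d\theta\Bigr|_{r+1}\lesssim|f|_r.
$$
Here $\|\Psi\|_r$ includes derivatives in $\theta$.
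\end{lemm}

\begin{proof}
Extend $f$ to a function supported in $|s|<2$. Put $a'_\theta=\det(dy_\theta,\p_\theta dy_\theta)/a_\theta$ and
$$
\Psi_\theta(s)=\frac{a_\theta(s)}{4\pi^2}\int_0^\infty\!\!\int e^{i\rho(y_\theta(s)-y_\theta(s'))}a'_\theta(s')f(s')\,ds'\,\rho\,d\rho .
$$
Integration by parts in $s'$ gives $\|\Psi\|_r\lesssim\|f\|_{r+3}\lesssim|f|_{r+5}$.

The phase equals $\langle s-s',\zeta\rangle$, where $\zeta=\rho\,\Xi$ and $\Xi=\int_0^1dy_\theta(s'+t(s-s'))\,dt=(\cos\theta,\sin\theta)+O(\ep)$. Changing variables from $(\rho,\theta)$ to $\zeta$, we see that $f\mapsto\int\Psi_\theta d\theta$ is a pseudodifferential operator with amplitude $a_\theta(s)a'_\theta(s')/\det(\Xi,\p_\theta\Xi)$. This amplitude is homogeneous of degree $0$ in $\zeta$, has derivatives bounded uniformly in $\ep$ on $|\zeta|=1$, and equals $1$ for $s=s'$. Hence the operator differs from the identity by an operator of order $-1$, with bounds uniform in $\ep$ \cite[Section 18.1]{H}.
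\end{proof}

For slopes $|\mu|\le1/2$ we use another normalization. The integral curve of $X_1-\mu X_0$ through $s\in S$ satisfies $|dx_0/dx_1|<1$. So it reaches the axis $x_1=0$ without leaving $S$, at a point $x_0=y(s,\mu)$, and $y=x_0+\mu x_1+O(\ep)$. Let $a(s,\mu)$ be the wave of slope $\mu$ equal to $1$ on this axis. Fix $\gamma\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$. For a function $\psi$ of $z=(\mu,y)\in\R^2$ define a function on $S$ by
$$
\Ra\psi(s)=\int\gamma(\mu)\,a(s,\mu)\,\psi(\mu,y(s,\mu))\,d\mu .
$$
Then $\|\Ra\psi\|_r\lesssim\|\psi\|_{C^r([-1,1]^2)}$.

Write $\zeta=(\nu,\xi)$ for the variable dual to $z$, and let $\Gamma=\{\xi>2,\ |\nu|<2\xi\}$. Since $|\p_\mu y|\le3/2$, we have $|\nu+\xi\,\p_\mu y|\ge|\nu|/4$ when $|\nu|\ge2|\xi|$. Integration by parts in $\mu$ therefore gives
\begin{equation}\label{nonst}
\|\Ra\, e^{i\langle z,\zeta\rangle}\|_r\lesssim(1+|\zeta|)^{-3}\qquad\text{for all $r$ and all }\zeta\notin\Gamma\cup(-\Gamma).
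\end{equation}

Put $N=m+9$ and consider a function
$$
H(\mu,y)=\mu^m+\sigma_1(y)\mu^{m-1}+\dots+\sigma_m(y),\qquad \sigma_i\in C_c^\infty(\R),\quad\|\sigma\|_N\lesssim1.
$$
Nothing is assumed about its zero set. We show that any function can be divided by $H$, with a remainder on which $\Ra$ gains derivatives. The zeros of $H$ are avoided by averaging over small complex circles, an idea taken from H\"ormander's construction of fundamental solutions \cite[Section 7.3]{H}.

\begin{lemm}\label{div}
To a smooth function $\psi$ supported in $[-\frac14,\frac14]\times[-2,2]$ one can assign linearly a smooth function $\chi$ on $\R^2$ so that for all $r\ge0$
$$
\|\chi\|_r\lesssim\|\psi\|_{r+m+3},\qquad
\|\Ra(\psi-H\chi)\|_{r+N}\lesssim\|\psi\|_{r+m+3}+\|\sigma\|_{r+N}\|\psi\|_{m+3}.
$$
\end{lemm}

\begin{proof}
Let $\kappa(\zeta)$ be smooth, homogeneous of degree $0$ for large $|\zeta|$, equal to $1$ on $\Gamma$, and supported in $\{\xi\ge1,\ |\nu|\le3\xi\}$. Denote Fourier multipliers by $\Op$. By \eqref{nonst}, all norms of $\Ra\Op(1-\kappa(\zeta)-\kappa(-\zeta))\psi$ are $\lesssim\|\psi\|_0$. So it suffices to divide $\Op(\kappa)\psi$; the term with $\kappa(-\zeta)$ is symmetric.

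The function $K(z)=(2\pi)^{-2}\int e^{i\langle z,\zeta\rangle}\kappa(\zeta)\,d\zeta$ is holomorphic for $\operatorname{Im}z_2>3|\operatorname{Im}z_1|$. If $\operatorname{Im}z_2=h\in(0,1]$ and $|\operatorname{Im}z_1|\le h/6$, then $|e^{i\langle z,\zeta\rangle}|\le e^{-h\xi/2}$ on the support of $\kappa$. Integrating by parts, we get for such $z$
\begin{equation}\label{kern}
|z^\beta\p^\al K(z)|\lesssim h^{-2-\max(|\al|-|\beta|,\,0)}.
\end{equation}

Let $h$ run through $1,\frac12,\frac14,\dots$, and choose $\phi\in C_c^\infty(\frac12,2)$ with $\sum_h\phi(h\xi)=1$ for $\xi\ge1$. The functions $\psi_h=\Op(e^{h\xi}\phi(h\xi))\psi$ are obtained by convolution in $y$ alone. They are supported in $|\mu|\le1/4$, satisfy $\|\psi_h\|_{L^1}\lesssim h^j\|\psi\|_j$ for every $j$, and
\begin{equation}\label{repr}
\Op(\kappa)\psi(z)=\sum_h\int\psi_h(\mu_0,y_0)\,K\bigl(z-(\mu_0,y_0-ih)\bigr)\,d\mu_0\,dy_0 .
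\end{equation}

Fix $h,\mu_0,y_0$. Let $T(\mu,y)$ be the Taylor polynomial of $H$ in $y$ at $y_0$, of degree $N-1$. The polynomial $T(\cdot,y_0-ih)$ is monic of degree $m$. Consider the $m+1$ circles centred at $\mu_0$ with radii $jh/(6m)$, $j=0,\dots,m$. Each root is at distance less than $h/(12m)$ from at most one of them. So one of the circles is at distance at least $h/(12m)$ from all the roots. Let $\rho$ be the least such radius; it is a measurable function of $(\mu_0,y_0)$. Then
$$
|T(w)|\ge(h/12m)^m\qquad\text{for }w=(\mu_0+\rho e^{i\vartheta},\,y_0-ih),\quad\vartheta\in\R.
$$
Define
$$
\chi(z)=\sum_h\int\psi_h(\mu_0,y_0)\int_0^{2\pi}\frac{K(z-w)}{T(w)}\,\frac{d\vartheta}{2\pi}\,d\mu_0\,dy_0 .
$$
By \eqref{kern}, $\|\chi\|_r\lesssim\sum_hh^{-m-2-r}\|\psi_h\|_{L^1}\lesssim\|\psi\|_{r+m+3}$.

By \eqref{repr} and the mean value property, $H\chi-\Op(\kappa)\psi$ is given by the same formula as $\chi$, with $K(z-w)$ replaced by
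$$
(T(z)-T(w))K(z-w)+(H(z)-T(z))K(z-w).
$$
The first summand is a combination of the functions $(z-w)^\beta K(z-w)$, $\beta\ne0$, with bounded coefficients. Their Fourier transforms are $i^{|\beta|}e^{-i\langle w,\zeta\rangle}\p^\beta\kappa$, which are bounded and vanish on $\pm\Gamma$. By \eqref{nonst}, the image of this summand under $\Ra$ is bounded in every $C^r$.

For the second summand we estimate $\p^\beta(H-T)\cdot\p^\al K(z-w)$ on $[-1,1]^2$, where $|\al|+|\beta|\le r+N$. Let $j$ be the order of $\p^\beta$ in $y$. If $j\le N$, then $|\p^\beta(H-T)|\lesssim|y-y_0|^{N-j}\le|z_2-w_2|^{N-j}$, and \eqref{kern} bounds the product by $h^{-2-r}$. If $j>N$, the product is bounded by $\|\sigma\|_jh^{-2-(r+N-j)}$. By interpolation, both bounds are $\lesssim h^{-2}(h^{-r}+\|\sigma\|_{r+N})$. Hence
$$
\|\Ra(H\chi-\Op(\kappa)\psi)\|_{r+N}\lesssim\sum_hh^{-m-2}(h^{-r}+\|\sigma\|_{r+N})\|\psi_h\|_{L^1},
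$$
which gives the claim.
\end{proof}

\begin{prop}\label{super}
For small $\ep$, every $f\in C^\infty(S)$ can be written as
$$
f=\int\Psi_\theta\,d\varpi(\theta)+\Ra(H\chi).
$$
Here $\varpi$ is a fixed finite measure on the set of directions with $1/5\le|\tan\theta|\le\infty$, each $\Psi_\theta$ is a wave of direction $\theta$, and for all $r$
$$
\sup_\theta\|\Psi_\theta\|_r+\|\chi\|_r\lesssim\|f\|_{r+\ell}+\|\sigma\|_{r+\ell}\|f\|_\ell .
$$
\end{prop}

\begin{proof}
Apply Lemma \ref{radon} to a function $g$. Split the integral over $\theta$, by a partition of unity, into a part $Fg$ with slopes $|\mu|\ge1/5$ and a part with slopes $|\mu|\le1/4$. A wave of slope $|\mu|\le1/4$ is determined on $S$ by its restriction to the axis $x_1=0$. So the second part equals $\Ra\psi$, where $\psi$ is formed from these restrictions and is cut off in $1<|y|<2$. We have $\|\psi\|_r\lesssim|g|_{r+5}$.

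Let $\chi(g)$ be given by Lemma \ref{div}, and put $Rg=g-Fg-\Ra(H\chi(g))$. With $r_0=m+8=N-1$, the two lemmas yield
\begin{equation}\label{gain}
|Rg|_{r+1}\lesssim|g|_r+\|\sigma\|_{r+1}|g|_{r_0},\qquad r\ge r_0 .
\end{equation}
In particular, $R$ extends to an operator $H^{r_0}(S)\to H^{r_0+1}(S)$, bounded uniformly in $\ep$ and $\sigma$.

The inclusion $H^{r_0+1}(S)\subset H^{r_0}(S)$ is compact and polynomials are dense. Hence there is a degree, independent of $\ep$ and $\sigma$, such that the orthogonal projection $\Pi$ of $H^{r_0}(S)$ onto the polynomials of at most that degree satisfies $|(1-\Pi)Rg|_{r_0}\le\frac14|g|_{r_0}$. This space of polynomials has a basis consisting of functions $(x_0\cos\theta+x_1\sin\theta)^j$ with $|\tan\theta|\ge1$. Replacing each basis element by the wave $a_\theta y_\theta^j$ turns $\Pi$ into an operator $\Pi_\ep=\Pi+O(\ep)$.

For small $\ep$ the operator $R'=(1-\Pi_\ep)R$ has norm at most $1/2$ in $H^{r_0}(S)$, and it also satisfies \eqref{gain}. So the equation $g-R'g=f$ has a solution with $|g|_{r_0}\le2|f|_{r_0}$. By \eqref{gain} and induction on $r$, this solution is smooth and $|g|_r\lesssim|f|_r+\|\sigma\|_r|f|_{r_0}$ for $r\ge r_0$. Now
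$$
f=(Fg+\Pi_\ep Rg)+\Ra(H\chi(g))
$$
is the required representation, $\varpi$ being the sum of the Lebesgue measure and finitely many point masses.
\end{proof}

\section{Solution of the linearized equation}\label{solve}

\begin{prop}\label{linear}
Let $\eta_1,\dots,\eta_n$ be polynomials in $\la$ of degree at most $m$ with real coefficients in $C^\infty(\Omega)$. Let $\varrho$ be the remainder of $d^\nabla\eta$ on division by $p$. Then there is a real vector field $v$ on $\Omega$ such that
\begin{align}
\|v\|_r&\lesssim\|\eta\|_{r+\ell}+\|J\|_{r+\ell}\|\eta\|_\ell\qquad\text{for all }r,\label{tame}\\
\|D_kv-\eta_k(J)X_0\|_0&\lesssim\|e\|_\ell\|\eta\|_\ell+\|\varrho\|_\ell .\label{negl}
\end{align}
\end{prop}

\begin{proof}
Call a quantity \emph{tame} if it satisfies \eqref{tame}. Call it \emph{negligible} if, for each fixed $r$ and $\ell$ large enough, its $C^r$ norm is bounded as in \eqref{negl}. Only $r\le m+2$ will be needed. The sign $\approx$ denotes equality up to a negligible term. Thus $d^\nabla\eta\approx p\beta$ with a tame 2-form $\beta$.

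\smallskip
\emph{Step 1: the equation on $S$.} We find tame functions $\ph_S,\om_S$ on $S\times\Delta$, holomorphic in $\la$, with
\begin{equation}\label{onS}
\nabla_1\ph_S\approx\eta_1+p\,\om_S.
\end{equation}
The operator $\nabla_1=A-\la B$ commutes with multiplication by $\la$. So we may treat each coefficient of $\eta_1$ separately, and assume in this step that $\eta_1$ does not depend on $\la$. Extending $\eta_1|_S$ and integrating along $X_0$, we find a tame $f$ with $Bf=\eta_1$ on $S$.

Let $H(\mu,y)$ be the value of $p$ at $\la=\mu$, $x=(y,0,\dots,0)$, with coefficients extended from $[-1,1]$ to $\R$. Decompose $f$ by Proposition \ref{super}. For a wave of direction $\theta$ we have
$$
(A-\la B)\frac{\cos\theta\ \Psi_\theta}{\sin\theta-\la\cos\theta}=B\Psi_\theta,
$$
and the denominator is bounded away from zero for $\la\in\Delta$ and $|\tan\theta|\ge1/5$.

For the term $\Ra(H\chi)$, let $G(s,\mu)$ be the solution of
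$$
(A-\mu B+\tau_1)G=0,\qquad G|_{x_1=0}=\gamma(\mu)\chi(\mu,x_0).
$$
It is tame. By Lemma \ref{ident}(1), $(A-\mu B)(p(\mu)G)=e_1(p(\mu))G\approx0$. Since $p(\mu)G=\gamma H\chi$ on the axis, integration along the curves of slope $\mu$ gives $\int p(\mu)G\,d\mu\approx\Ra(H\chi)$.

By the same lemma, the polynomial $q=(p(\mu)-p(\la))/(\mu-\la)$ satisfies $(X_1-\mu X_0)q=\tau_1q+e_1(q)+X_0p(\la)$. Writing $A-\la B=(A-\mu B)+(\mu-\la)B$, we obtain
$$
(A-\la B)(qG)=B(p(\mu)G)-p(\la)BG+e_1(q)G.
$$
Therefore \eqref{onS} holds with
$$
\ph_S=\int\frac{\cos\theta\ \Psi_\theta}{\sin\theta-\la\cos\theta}\,d\varpi+\int qG\,d\mu,\qquad\om_S=-\int BG\,d\mu .
$$

\smallskip
\emph{Step 2: transport from $S$ to $\Omega$.} The fields
$$
Z_{k+1}-\bar\la Z_k=X_{k+1}-(\la+\bar\la)X_k+|\la|^2X_{k-1},\qquad k=1,\dots,n-1,
$$
are \emph{real} sections of $\V$. Their span has a basis $Y_k=\p_k-g_{k0}\p_0-g_{k1}\p_1$, $k=2,\dots,n$. For $\ep=0$, the polynomial $g_{k0}+g_{k1}z$ is the remainder of $z^k$ on division by $(z-\la)(z-\bar\la)$. Then $|g_{k0}|+|g_{k1}|\le(k-1)|\la|^k+k|\la|^{k-1}<1/2$ on $\Delta$. So this sum is less than $1$ for small $\ep$.

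For $(x,\la)\in\Omega\times\Delta$ and $0\le t\le1$ define $\pi_t(x,\la)$ by
$$
\dot\pi_t=\sum_{k\ge2}x_kY_k(\pi_t),\qquad\pi_1=(x,\la).
$$
The $x'$-component of $\pi_t$ is $tx'$, and the bound on $g_{kj}$ shows that $\pi_t$ stays in $\Omega\times\Delta$. Thus $\pi_t$ is a smooth deformation retraction onto $S\times\Delta$, independent of $u$. For $t>0$ it is the time $\log t$ flow of the real section $\sum x_kY_k$ of the involutive distribution $\V$. Hence $d\pi_t(\V)\subset\V$, and by continuity this holds for $t=0$ too. The part of $\V$ tangent to $S\times\Delta$ is $\langle Z_1,\p_{\bar\la}\rangle$.

We can therefore pull back forms on $\V$ by $\pi_t$, identifying the fibres of the line bundle by parallel transport along the paths. As $\nabla$ is flat, these pull-backs commute with $d^\nabla$, and Cartan's formula gives
$$
\eta-\pi_0^*\eta=d^\nabla I\eta+Id^\nabla\eta,\qquad I=\int_0^1\pi_t^*\,\iota_{\dot\pi_t}\,dt .
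$$
Put $\ph'=I\eta+\pi_0^*\ph_S$. It is tame. Viewing $\om_S$ as a 1-form that vanishes on $\p_{\bar\la}$, we get from \eqref{onS}
$$
d^\nabla\ph'\approx\eta+\pi_0^*(p\,\om_S)-I(p\beta).
$$
Lemma \ref{ident}(1) is a linear ODE for $p$ along each path. It gives $p\circ\pi_t=E_t\,p+E'_t$, where $E_t$ is the exponential of an integral linear in the $\tau_k$, and $E_t'$ is linear in $e$. So the factor $p$ can be taken out of the last two terms, up to a negligible error. We conclude that, for some tame functions $\om_0,\dots,\om_n$,
$$
\p_{\bar\la}\ph'\approx p\,\om_0,\qquad\nabla_k\ph'\approx\eta_k+p\,\om_k .
$$

\smallskip
\emph{Step 3: restoring holomorphy.} Let $\mathcal C$ be the Cauchy--Green operator on $\Delta$. It is a right inverse of $\p_{\bar\la}$, bounded from $C^{r+1}$ to $C^r$. The function
$$
\ph=\ph'-p\,\mathcal C\om_0-\mathcal C(\p_{\bar\la}\ph'-p\,\om_0)
$$
is tame and holomorphic in $\la$, and its last term is negligible. By Lemma \ref{ident}(1), for each $k$ the holomorphic function $P=\nabla_k\ph-\eta_k$ has the form
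$$
P=p\,\om+Q,\qquad\om=\om_k-(\nabla_k+\tau_k)\mathcal C\om_0,\qquad Q\approx0.
$$

We claim that $\|P(J)\|_0\lesssim\|Q\|_m$. Fix $x$, and let $\la_1,\dots,\la_m$ be the roots of $p$. Put $P_0=P$ and $P_j=(P_{j-1}-P_{j-1}(\la_j))/(\la-\la_j)$, and consider the smooth functions $Q_j=P_j-\om\prod_{i>j}(\la-\la_i)$ on $\Delta$. Then $Q_0=Q$ and
$$
P_{j-1}(\la_j)=Q_{j-1}(\la_j),\qquad(\la-\la_j)Q_j=Q_{j-1}-Q_{j-1}(\la_j).
$$
Any smooth $g$ on $\Delta$ satisfies $\|g\|_r\lesssim\|(\la-\la_j)g\|_{r+1}$. Indeed, the Taylor polynomial of degree $r$ of $(\la-\la_j)g$ at $\la_j$ is divisible by $\la-\la_j$, and the $i$-th derivatives of the remainder are $\lesssim\|(\la-\la_j)g\|_{r+1}|\la-\la_j|^{r+1-i}$. By induction, $|P_{j-1}(\la_j)|\lesssim\|Q\|_m$ for all $j$. The claim now follows from Newton's interpolation formula
$$
P(J)=\sum_{j=1}^mP_{j-1}(\la_j)\prod_{i<j}(J-\la_i).
$$

By this claim and Lemma \ref{ident}(2), the field $\ph(J)X_0$ satisfies \eqref{tame} and \eqref{negl}. So does its real part $v$.
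\end{proof}

\section{Realization theorem}

\begin{theo}\label{main}
Let $(\F,\bar J)$ be a smooth PNO of generic type on a manifold $M$ of any dimension $m$, and let $x\in M$. A germ $L$ of a smooth Nijenhuis operator at $0\in\R^m$ realizes $(\F,\bar J)$ at $x$ if and only if it is cyclic.
\end{theo}

\begin{proof}
The condition is necessary, because $X_0$ is a cyclic vector of any extension of $\bar J$.

Conversely, let $L$ be cyclic and adopt the setting of Section \ref{lin}. We check the hypothesis of Lemma \ref{NM} in the Appendix. Apply Proposition \ref{linear} to the polynomials $\eta_k$ of degree $<m$ with $\eta_k(J)X_0=-e_k$. In view of Lemma \ref{ident}(3), and after enlarging $\ell$, we get a field $v$ with
\begin{equation}\label{step}
\|v\|_1\lesssim\|e\|_\ell,\qquad\|v\|_r\lesssim\|u\|_{r+\ell},\qquad\|e_k+D_kv\|_0\lesssim\|e\|_\ell^2 .
\end{equation}

The germs of $L$ at nearby points need not be equivalent, so we must also arrange that $v(0)=0$. Apply Proposition \ref{linear} to $\eta=b$, which is $O(\ep)$ and has $\varrho=0$. Let $v_b$ be the resulting field and put $v_*=X_0-v_b$. Using Lemma \ref{ident}(2) with $\ph=1$, we get
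$$
\|v_*-X_0\|_1\lesssim\ep,\qquad\|v_*\|_r\lesssim\|u\|_{r+\ell},\qquad\|D_kv_*\|_0\lesssim\|e\|_\ell .
$$
The vectors $(J^iv_*)(0)$, $0\le i\le n$, are close to the coordinate basis. So there are real constants $c_i$, with $|c_i|\lesssim\|e\|_\ell$, such that $v-\sum c_iJ^iv_*$ vanishes at $0$. Since $D_k$ commutes with $J$, this field still satisfies \eqref{step}, and we take it as the new $v$.

By \eqref{var}, $w=du\cdot v$ has the properties required in Lemma \ref{NM}, with constants independent of $\ep$. Since $e(\id)=O(\ep)$, for small $\ep$ that lemma gives a smooth map $u$, $C^1$-close to the identity, with $u(0)=0$ and $e(u)=0$.
\end{proof}

\begin{rema}
For $m=3$ and $L$ of type A, B, C or D this contains \cite[Theorem 9.5]{KP}, and shows that analyticity is not needed in type D. For arbitrary $m$ and $L$ in one of the cyclic normal forms of \cite{T2}, it is the conjecture of \cite{P}.
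\end{rema}

Call a function $f$ \emph{nondegenerate} for $L$ if $df,L^*df,\dots,(L^*)^ndf$ are linearly independent.

\begin{coro}\label{pde}
Let $L$ be any smooth cyclic Nijenhuis germ at $0\in\R^m$. Every nondegenerate solution of the system
\begin{equation}\label{hirota}
df\wedge d(L^*df)=0
\end{equation}
defines a Veronese web by $T\F_\la=(L-\la)\ker df$. Every germ of a smooth $m$-dimensional Veronese web is isomorphic to the germ at $0$ of such a web.
\end{coro}

\begin{proof}
For fields $X,Y$ in $\ker df$ we have $df([X,Y]_L)=d(L^*df)(X,Y)$. So \eqref{hirota} says exactly that $L|_{\ker df}$ is a PNO. This PNO is of generic type if and only if $df$ annihilates no complex eigenvector of $L$, that is, if and only if $f$ is nondegenerate. For the last statement, transfer a first integral of $\F_\infty$ by the map $u$ of Theorem \ref{main}.
\end{proof}

\section{Realization of Kronecker webs}

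A PNO with $\F$ of codimension $q$ is \emph{Kronecker} at $x$ if $\bar J-\la$ is injective on $T_x\F\otimes\C$ for every $\la\in\C$, see \cite{P}. Then $T_xM$ has a basis made of $q$ chains $X,\bar JX,\dots,\bar J^{k_i-1}X$, and $T_x\F$ is spanned by all these vectors except the last one of each chain. We call $k_1\ge\dots\ge k_q$ the \emph{block sizes}; their sum is $m$. Veronese webs form the case $q=1$.

\begin{theo}\label{kron}
Let $(\F,\bar J)$ be a real-analytic PNO that is Kronecker at $x$, with block sizes $k_1\ge\dots\ge k_q$. Let $L$ be any germ of a real-analytic Nijenhuis operator at $0\in\R^m$, and let $d_1\ge\dots\ge d_m\ge0$ be the degrees of the invariant factors of $L(0)$. Then $L$ realizes $(\F,\bar J)$ at $x$ if and only if
\begin{equation}\label{ros}
d_1+\dots+d_j\ge k_1+\dots+k_j,\qquad j=1,\dots,q.
\end{equation}
In this case $u$ can be chosen analytic.
\end{theo}

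\begin{proof}
Rosenbrock's theorem \cite{R,Ku} states the following. Let $(P,Q)$ be a controllable pair of real matrices with controllability indices $k_1\ge\dots\ge k_q$. Then a matrix is similar to $P+QK$ for some $K$ if and only if the degrees of its invariant factors satisfy \eqref{ros}. The transposes of the linear extensions of $\bar J_x$ form exactly such a family: $P$ is one of them, $Q$ is the inclusion of the annihilator of $T_x\F$, and the indices are the block sizes. So \eqref{ros} holds if and only if there is an isomorphism $\Phi:T_xM\to\R^m$ with $\Phi\bar J=L(0)\Phi$ on $T_x\F$. It remains to extend such a $\Phi$ to a solution of
\begin{equation}\label{morph}
du\circ\bar J=L(u)\circ du\quad\text{on }T\F.
\end{equation}

Choose coordinates $(y_1,\dots,y_q,t_1,\dots,t_{m-q})$ centred at $x$ so that $\{t=0\}$ is transversal, after complexification, to $(\bar J-\la)T_x\F$ for all eigenvalues $\la$ of $L(0)$. For $\la$ near these eigenvalues, the involutive distribution $(\bar J-\la)T\F$ has a basis $W_a=\p_{t_a}-\sum_iR_{ai}\p_{y_i}$. The $R_{ai}$ are real rational functions of $\la$ with analytic coefficients, and involutivity means that $[W_a,W_b]=0$.

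Write $W_a=W_a^\al\p_\al$, with summation over all coordinates. Let $F_a^\al$ be the matrix obtained from $W_a^\al$ by substituting $L(u)$ for $\la$. The same substitution turns the equations $((\bar J-\la)X)u=0$, $X\in T\F$, into \eqref{morph}. So \eqref{morph} is equivalent to
$$
E_a:=F_a^\al\,\p_\al u=0,\qquad a=1,\dots,m-q,
$$
and the $a$-th equation expresses $\p_{t_a}u$ through the $\p_{y_i}u$.

Let $F,G$ be holomorphic functions of $L$, and let a prime denote the derivative in $u$. We claim that for all vectors $v,w$
\begin{equation}\label{strong}
F\,G'(w)v-G\,F'(v)w=G'(Fw)v-F'(Gv)w .
\end{equation}
This identity says that $\Li_{Fw}-F\Li_w$ commutes with $G$. For $F=L^i$ this operator equals $\sum_{j<i}L^{i-1-j}D_{L^jw}$, so it commutes with $L$ by Lemma \ref{nij}. This proves \eqref{strong} for polynomials, and the general case follows by approximation.

Now expand $F_a^\al\p_\al E_b-F_b^\al\p_\al E_a$ for an arbitrary map $u$. The second derivatives of $u$ cancel. So do the terms where the coefficients of $W_a,W_b$ are differentiated, since $[W_a,W_b]=0$. Applying \eqref{strong} to the rest, we get
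\begin{equation}\label{bianchi}
F_a^\al\p_\al E_b-F_b^\al\p_\al E_a=(F_b^\al)'(E_a)\,\p_\al u-(F_a^\al)'(E_b)\,\p_\al u .
\end{equation}

Let $M_b=\{t_{b+1}=\dots=t_{m-q}=0\}$, and put $u=\Phi$ on $M_0$. Given $u$ on $M_{b-1}$ with $E_a=0$ for $a<b$, extend it to $M_b$ by solving $E_b=0$ with the Cauchy--Kovalevskaya theorem. On $M_b$, \eqref{bianchi} becomes a linear homogeneous Cauchy--Kovalevskaya system for $E_a$, $a<b$, with zero initial data. Hence $E_a=0$ on $M_b$. In the end we obtain a solution of \eqref{morph}. Finally, $du_x=\Phi$, because both maps satisfy the linear equations $E_a=0$ at $x$ and they agree on $T_xM_0$.
\end{proof}

For the flat Veronese web this argument reduces to the construction of companion coordinates in \cite{BKM3}.

\section{Examples}

Both examples use the differentially nondegenerate Nijenhuis operator of \cite{BKM1,BKM3},
$$
L_m=\sum_{i=1}^mx_i\,\p_{x_i}\otimes dx_1+\sum_{i=1}^{m-1}\p_{x_i}\otimes dx_{i+1},\qquad
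\det(\la-L_m)=\la^m-x_1\la^{m-1}-\dots-x_m.
$$
It is cyclic, and all its eigenvalues collide at the origin.

\begin{exa}
For $L_3$, system \eqref{hirota} is the single equation
$$
f_1(f_{22}-f_{13})+f_2(g_3-f_{12})+f_3(f_{11}-g_2)=0,\qquad g=x_1f_1+x_2f_2+x_3f_3,
$$
where subscripts on $f$ and $g$ denote derivatives. In the notation of \cite{KP}, it has type $A_0$ on one side of the discriminant of the characteristic polynomial and type $D_0$ on the other. By Corollary \ref{pde}, every smooth three-dimensional Veronese web germ comes from a solution that is smooth in a full neighbourhood of the origin.
\end{exa}

\begin{exa}\label{counter}
We show that Theorem \ref{kron} fails for smooth PNOs, even when $L$ is analytic and cyclic. Let $\xi_j=2^{(2j)!}$, and let the sequence $\mu_j\in[-1,1]$ take every rational value in $[-1,1]$ infinitely often. The function
$$
f(x,t)=\sum_{j\ge1}\xi_j^{-2j}\cos\bigl(\xi_j(x+\mu_jt)\bigr)
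$$
is smooth. On $\R^4(x,t,x',t')$ put
$$
T\F=\langle\p_x,\p_{x'}\rangle,\qquad\bar J\p_x=\p_t+f\p_{x'},\qquad\bar J\p_{x'}=\p_{t'} .
$$
This is a Kronecker PNO with block sizes $(2,2)$, and $L_4$ satisfies \eqref{ros}. We claim that \emph{the germ of $L_4$ at $0$ does not realize this PNO at any point.}

Suppose it does so at a point $o$, and let $p$ be the characteristic polynomial of $u^*L_4$. The coefficients of $p$ are local coordinates centred at $o$. By \eqref{char},
\begin{equation}\label{cong}
p_{t'}\equiv\la p_{x'},\qquad p_t-\la p_x\equiv-fp_{x'}\pmod p .
\end{equation}
For small real $\tau$ let $o_\tau$ be the point where $p=\la^4-4\tau^3\la+3\tau^4$. Then $o_\tau-o=O(\tau^3)$, and $\tau$ is a multiple root of $p(o_\tau,\cdot)$. If $p_{x'}(o_\tau,\tau)$ vanished for all small $\tau$, so would $p_{t'}(o_\tau,\tau)$. Both $p_{x'}(o,\la)$ and $p_{t'}(o,\la)$ would then be multiples of $\la^3$, whereas they are linearly independent. So we can fix a small $\tau$ with $p_{x'}(o_\tau,\tau)\ne0$.

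For complex $\la$ near $\tau$, divisibility of $p(z)$ by $(z-\la)(z-\bar\la)$ amounts to two smooth real equations. They hold at $(o_\tau,\tau)$. Their Jacobian in $(x',t')$ is nonzero there, since $p_{x'}(z)$ and $p_{t'}(z)\equiv zp_{x'}(z)$ are independent modulo $(z-\tau)^2$. So they define $x'$ and $t'$ as smooth functions of $(x,t,\la)$. Put $h=x'+\la t'$. Differentiating $p(x,t,x',t',\la)=0$ and using \eqref{cong}, we find
$$
\p_{\bar\la}h=0,\qquad(\p_t-\la\p_x)h=f .
$$

Take a rational $\mu$ close to $\tau$ and expand $h=\sum_kh_k(x,t)(\la-\mu)^k$. Then $|h_k|\le C^{k+1}$ on some open set $U$, and the equation gives $\p_x^kf=(\p_t-\mu\p_x)^{k+1}h_k$. Let $\chi\ge0$ be a nonzero function of Gevrey class $2$ with compact support in $U$. Integration by parts yields, for all $\xi\in\R$,
$$
\Bigl|\int\chi\,\sin\bigl(\xi(x+\mu t)\bigr)\,\p_x^kf\,dx\,dt\Bigr|\le C_1^{k+1}\bigl((k+1)!\bigr)^2 .
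$$
Now take a large $j$ with $\mu_j=\mu$, and put $\xi=\xi_j$, $k=2j+1$. The $j$-th term of $f$ contributes $\pm\xi_j(\frac12\int\chi+o(1))$ to the integral. The other terms contribute $O(j\,\xi_{j-1}^{2j})=o(\xi_j)$, and the right side is $o(\xi_j)$ as well. This is a contradiction.
\end{exa}

\section{Appendix: the iteration scheme}

We include the version of the Nash--Moser theorem used above. The argument is standard, cf.\ \cite{Ha,SR}.

\begin{lemm}\label{NM}
Let $e(u)=E(x,u,du)$ be defined for maps $u:\Omega\to\R^m$ with $\|u-\id\|_1\le\delta\le1/2$, where $E$ is smooth, and let $\ell\ge1$. Suppose that for each smooth $u$ with $u(0)=0$ and $\|u-\id\|_\ell\le\delta$ there is a smooth $w$ with $w(0)=0$ and
$$
\|w\|_1\lesssim\|e(u)\|_\ell,\qquad\|w\|_r\lesssim\|u\|_{r+\ell}\ \text{ for all }r,\qquad\|e(u)+e'(u)w\|_0\lesssim\|e(u)\|_\ell^2 .
$$
If $\|e(\id)\|_0$ is small enough, then $e(u)=0$ has a smooth solution with $u(0)=0$ and $\|u-\id\|_\ell\le\delta$. The required smallness depends only on $\ell$, $\delta$, the constants above and bounds for the derivatives of $E$.
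\end{lemm}

\begin{proof}
Take smoothing operators $\mathcal S_t$, $t\ge1$, with $\|\mathcal S_tw\|_{r+j}\lesssim t^j\|w\|_r$ and $\|w-\mathcal S_tw\|_1\lesssim t^{1-r}\|w\|_r$. When $w(0)=0$, subtracting the constant $(\mathcal S_tw)(0)$ preserves these bounds. So we may assume $(\mathcal S_tw)(0)=0$.

Let $t_0\ge2$, $t_{k+1}=t_k^{3/2}$, $u_0=\id$ and $u_{k+1}=u_k+\mathcal S_{t_k}w_k$, where $w_k$ corresponds to $u_k$. As long as the iteration is defined, $\|u_{k+1}\|_r\le C_rt_k^\ell\|u_k\|_r$ for $r\ge\ell$. Since $t_0\cdots t_{k-1}\le t_k^2$ and $C_r^k\lesssim t_k$, we get for every $r$
$$
\|u_k\|_r+\|w_k\|_r+\|e(u_k)\|_r\lesssim t_k^{2\ell+1},
$$
with constants independent of $k$ and $t_0$.

Suppose that $\|e(u_k)\|_0\le t_k^{-c}$ for some $c\ge5$. Interpolation with a high enough norm gives $\|e(u_k)\|_\ell\lesssim t_k^{1-c}$. Hence $\|u_{k+1}-u_k\|_r\lesssim t_k^{r-c}$ for $r\ge1$. By Taylor's formula,
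$$
\|e(u_{k+1})\|_0\lesssim\|e(u_k)\|_\ell^2+\|w_k-\mathcal S_{t_k}w_k\|_1+\|\mathcal S_{t_k}w_k\|_1^2\lesssim t_k^{2-2c},
$$
where the middle term is estimated by a high norm of $w_k$.

Take $c=\ell+5$. Choose $t_0$ so large that the last bound is at most $t_k^{-3c/2}=t_{k+1}^{-c}$, and that the bounds $\|u_{k+1}-u_k\|_\ell\lesssim t_k^{-5}$ add up to at most $\delta$. If $\|e(\id)\|_0\le t_0^{-c}$, then by induction all $u_k$ are defined, and they converge in $C^\ell$ to a solution.

The same computation shows that $\|e(u_k)\|_0=O(t_k^{-c})$ implies $\|e(u_k)\|_0=O(t_k^{-4(c-1)/3})$. Since $4(c-1)/3\ge c+1/3$ for $c\ge5$, the estimate holds for all $c$. So the $u_k$ converge in every $C^r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} G.~Beylkin, \emph{The inversion problem and applications of the generalized Radon transform}, Comm. Pure Appl. Math. 37 (1984), 579--599.

\bibitem{BKM1} A.~Bolsinov, A.~Konyaev, V.~Matveev, \emph{Nijenhuis geometry}, Adv. Math. 394 (2022), 108001.

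\bibitem{BKM3} A.~Bolsinov, A.~Konyaev, V.~Matveev, \emph{Nijenhuis geometry III: gl-regular Nijenhuis operators}, Rev. Mat. Iberoam. 40 (2024), 155--188.

\bibitem{BKM4} A.~Bolsinov, A.~Konyaev, V.~Matveev, \emph{Nijenhuis geometry IV: conservation laws, symmetries and integration of certain non-diagonalisable systems of hydrodynamic type in quadratures}, arXiv:2304.10626.

\bibitem{GZ} I.~Gelfand, I.~Zakharevich, \emph{Webs, Veronese curves, and bihamiltonian systems}, J. Funct. Anal. 99 (1991), 150--178.

\bibitem{Ha} R.~Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. 7 (1982), 65--222.

\bibitem{H} L.~H\"ormander, \emph{The analysis of linear partial differential operators I, III}, Springer, 1983, 1985.

\bibitem{KP} B.~Kruglikov, A.~Panasyuk, \emph{Veronese webs and nonlinear PDEs}, arXiv:1602.07346.

\bibitem{K} W.~Kry\'nski, \emph{On deformations of the dispersionless Hirota equation}, arXiv:1704.05666.

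\bibitem{Ku} V.~Ku\v cera, \emph{Assigning the invariant factors by feedback}, Kybernetika 17 (1981), no.~2.

\bibitem{P} A.~Panasyuk, \emph{Kronecker webs, Nijenhuis operators, and nonlinear PDEs}, Banach Center Publ. 117 (2019), 177--210; arXiv:1705.03522.

\bibitem{R} H.~Rosenbrock, \emph{State-space and multivariable theory}, Nelson, 1970.

\bibitem{SR} X.~Saint Raymond, \emph{A simple Nash--Moser implicit function theorem}, Enseign. Math. 35 (1989), 217--226.

\bibitem{St} E.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970.

\bibitem{T2} F.\,J.~Turiel, \emph{Classification of $(1,1)$ tensor fields and bihamiltonian structures}, Banach Center Publ. 33 (1996), 449--458.

\bibitem{T} F.\,J.~Turiel, \emph{On the local theory of Veronese webs}, arXiv:1001.3098.

\bibitem{Z} I.~Zakharevich, \emph{Nonlinear wave equation, nonlinear Riemann problem, and the twistor transform of Veronese webs}, arXiv:math-ph/0006001.

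\end{thebibliography}

\end{document}
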